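\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}

\title[Generic Rokhlin properties]{The tracial Rokhlin property
is generic without $Z$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L40; Secondary 46L55.}

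\begin{document}

\begin{abstract}
We show that a generic automorphism of any infinite dimensional simple
separable unital C*-algebra with tracial rank zero has the tracial
Rokhlin property. This removes the hypothesis of $Z$-stability from a
theorem of Phillips.

More generally, for three versions of the Rokhlin property we determine
exactly when that version is generic in every approximate unitary
equivalence class of automorphisms. For the Rokhlin property itself, on
an arbitrary separable unital C*-algebra, the condition is approximate
divisibility. For the tracial and generalized tracial Rokhlin
properties, on infinite dimensional stably finite simple algebras, the
conditions are tracial approximate divisibility and tracial
$Z$-absorption. In particular, the Rokhlin property is generic for
nuclear algebras with tracial rank zero. We show by example that
nuclearity cannot be dropped here, even for $Z$-stable algebras.
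\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $A$ be a separable unital C*-algebra, and equip $\Aut(A)$ with the
point-norm topology, which is completely metrizable. By the
\emph{class} of $\af \in \Aut(A)$ we mean its approximate unitary
equivalence class, that is, the closure of the set of all
$\Ad(u) \circ \af$ with $u \in A$ unitary. A property is \emph{generic}
in $\Aut(A)$, or in a class, if it holds on a dense $G_\dt$-subset of
that space. Write $Z$ for the Jiang-Su algebra.

Phillips showed that the tracial Rokhlin property is generic in
$\Aut(A)$ when $A$ is simple, has tracial rank zero, and satisfies
$Z \otimes A \cong A$ (Theorem~3.11 of~\cite{Ph}). We remove the last
hypothesis, and then find how far the other hypotheses can be weakened
and how far the conclusion can be strengthened.
\begin{enumerate}
\item\label{I1}
If $A$ is simple, infinite dimensional, and has tracial rank zero, then
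the tracial Rokhlin property is generic in $\Aut(A)$ and in every class.
(Corollary~\ref{C:TAF}.)
\item\label{I2}
Let $A$ be simple, infinite dimensional, and stably finite. The tracial
Rokhlin property is generic in every class if and only if $A$ is
tracially approximately divisible. (Theorem~\ref{T:TAD}.)
\item\label{I3}
For arbitrary~$A$, the Rokhlin property is generic in every class if and
only if $A$ is approximately divisible. Consequently, for nuclear
algebras the conclusion of~(\ref{I1}) holds with the Rokhlin property in
place of the tracial Rokhlin property.
(Theorem~\ref{T:AD} and Corollary~\ref{C:Nuc}.)
\item\label{I4}
For $A$ as in~(\ref{I2}), the generalized tracial Rokhlin property, which
uses no projections, is generic in every class if and only if $A$ is
tracially $Z$-absorbing. (Theorem~\ref{T:TZA}.)
\item\label{I5}
There is a $Z$-stable simple separable unital C*-algebra with tracial
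rank zero on which no automorphism sufficiently close to the identity
has the Rokhlin property. (Theorem~\ref{T:Ex}.)
\end{enumerate}
In (\ref{I2}), (\ref{I3}), and~(\ref{I4}), the conditions imply
genericity in $\Aut(A)$. When they fail, no approximately inner
automorphism has the property in question.

Niu and Wang~\cite{NW} found simple algebras with tracial rank zero which
are not $Z$-stable, so (\ref{I1}) covers algebras to which Phillips's
theorem does not apply. For these, Phillips obtained genericity in the
class of the identity automorphism (Theorems 4.15 and~4.17
of~\cite{Ph}). He left open whether every other class contains even one
automorphism with the tracial Rokhlin property.
Result~(\ref{I1}) answers this question. Result~(\ref{I2}) also removes
the assumption in his Theorem~4.15 that traces determine the order on
projections.

Several cases of~(\ref{I3}) were known. The Rokhlin property is generic
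for algebras which absorb a UHF algebra of infinite type
\cite{HWZ, Ph} or $\mathcal{O}_\infty$~\cite{Ph}. Katsura and
Phillips~\cite{KP} announced the characterization in~(\ref{I3}) for AF
algebras. Lin (Section~6 of~\cite{Ln2}) used classification to find an
automorphism with the Rokhlin property in every class, for simple nuclear
algebras with tracial rank at most one which satisfy the Universal
Coefficient Theorem. Our result needs no simplicity, nuclearity, or
K-theoretic hypothesis. For general $Z$-stable algebras, Hirshberg,
Winter, and Zacharias~\cite{HWZ} proved that Rokhlin dimension at most
one is generic. By~(\ref{I5}), this cannot be improved to the Rokhlin
property, even in the presence of tracial rank zero.

The necessity of the conditions in (\ref{I2})--(\ref{I4}) is the easier
direction, and we claim little novelty for it. The argument goes back to
Connes~\cite{Co}, and Hirshberg~\cite{Hi} has derived $Z$-stability and
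tracial $Z$-absorption from approximately inner actions with Rokhlin
type properties. The example in~(\ref{I5}) uses a construction of
Dadarlat~\cite{Da}, together with the idea of Niu and Wang~\cite{NW} of
testing central sequences against the group trace of a corner matrix
entry. We add property~(T), which lets us carry a tensor factor~$Z$
through the argument and control all automorphisms near the identity.

The density proofs in \cite{HWZ, Ph} which apply to arbitrary~$\af$ work
by tensoring with a model automorphism of a strongly selfabsorbing
algebra. No such tensor factor need exist here. We only have
approximately central matrix algebras, which $\af$ may move to copies
that do not commute with the original ones. We therefore use several of
them, each commuting with all translates of the others. From these we
build projections $e_j$ such that $\af(e_j)$ is equivalent to $e_{j+1}$
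in the central sequence algebra, and then implement the equivalences by
one central sequence of unitaries. The method concerns single
automorphisms. It does not settle the analog of~(\ref{I1}) for actions
of $\Z^d$ with $d \geq 2$, since the perturbed generators need not
commute.

Section~\ref{S:Pre} contains the definitions, the Baire category
argument, and the necessity statements. Sections \ref{S:TAD},
\ref{S:AD}, and~\ref{S:TZA} treat the three Rokhlin properties, and can
be read independently of one another. The example is in
Section~\ref{S:Ex}.

We write $\precsim$ for Cuntz subequivalence, and $\sim$ for
Murray-von Neumann equivalence of projections. For a projection $p$ and
$x \in A_+$, the relation $p \precsim x$ means that $p$ is equivalent to
a projection in $\overline{xAx}$. Recall that $\|a - b\| < \dt$ implies
$(a - \dt)_+ \precsim b$ for positive $a$ and~$b$. If $A$ is simple,
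unital, and infinite dimensional, and $x \in A_+ \setminus \{0\}$, then
$1$ is a finite sum $\sum_i a_i^* x a_i$, and $\overline{xAx}$ contains
any finite number of nonzero orthogonal positive elements. The standard
matrix units of $M_n$ are written $g_{i,j}$, with $0 \leq i, j \leq n-1$.
Homomorphisms need not be unital or injective. Order zero maps are
completely positive and contractive; see~\cite{WZ} for their structure
and functional calculus.

\section{Rokhlin properties and central sequences}\label{S:Pre}

In this section $A$ is separable and unital. In parts (2) and~(3) of the
next two definitions, and whenever those parts are used, $A$ is also
assumed to be simple, stably finite, and infinite dimensional.

\begin{dfn}\label{D:Rok}
Let $\af \in \Aut(A)$, let $T \subset A$ be finite, and let $\ep > 0$.
A \emph{$(T,\ep)$-tower of height~$n$} for~$\af$ is a family
$e_0, \ldots, e_{n-1}$ of orthogonal positive contractions in~$A$ such
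that
\[
\|\af(e_j) - e_{j+1}\| < \ep \quad (0 \leq j \leq n-2),
\qquad
\|[e_j, a]\| < \ep \quad (0 \leq j \leq n-1, \ a \in T).
\]
We say that $\af$ has:
\begin{enumerate}
\item
the \emph{Rokhlin property}~\cite{Iz} if for all $T$, $\ep$, and~$n$
there are two $(T,\ep)$-towers of projections, of heights $n$ and $n+1$,
whose $2n+1$ members add up to~$1$;
\item
the \emph{tracial Rokhlin property}~\cite{OP} if for all $T$, $\ep$,
$n$, and $x \in A_+ \setminus \{0\}$ there is a $(T,\ep)$-tower of
projections $e_0, \ldots, e_{n-1}$ with $1 - \sum_j e_j \precsim x$;
\item
the \emph{generalized tracial Rokhlin property}~\cite{HO} if (2) holds
without the requirement that the $e_j$ be projections.
\end{enumerate}
\end{dfn}

In~\cite{HO} one also asks that $\|e_j\| = 1$. This can be arranged.
Shrink $x$ so that it is not invertible. Since $A$ is finite,
$1 - \sum_j e_j$ is then not invertible, so some $e_j$ has norm~$1$ and
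all have norm greater than $1 - n\ep$. Replacing $e_j$ by $e_j/\|e_j\|$
is a small perturbation which decreases the remainder.

\begin{dfn}\label{D:Div}
A linear map $\ph$ from a C*-algebra to~$A$ is \emph{$(T,\ep)$-central}
if $\|[\ph(b), a]\| < \ep$ whenever $a \in T$ and $\|b\| \leq 1$.
We say that $A$ is:
\begin{enumerate}
\item
\emph{approximately divisible}~\cite{BKR} if for all $T$ and~$\ep$ there
is a $(T,\ep)$-central unital homomorphism $M_2 \oplus M_3 \to A$;
\item
\emph{tracially approximately divisible}~\cite{Ph} if for all $T$, $\ep$,
and $x \in A_+ \setminus \{0\}$ there is a $(T,\ep)$-central homomorphism
$\ph \colon M_2 \oplus M_3 \to A$ with $1 - \ph(1) \precsim x$;
\item
\emph{tracially $Z$-absorbing}~\cite{HO} if for all $T$, $\ep$, $n$, and
$x \in A_+ \setminus \{0\}$ there is a $(T,\ep)$-central order zero map
$\ph \colon M_n \to A$ with $1 - \ph(1) \precsim x$.
\end{enumerate}
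\end{dfn}

The original versions of (1) and~(2) allow any finite dimensional domain
without commutative summands. This makes no difference, since such an
algebra receives a unital homomorphism from $M_2 \oplus M_3$.
Definition~4.2 of~\cite{Ph} has an additional norm condition, which is
automatic for finite algebras by Lemma~4.7 there. Note that
in~\cite{FLL} the name in~(2) is used for a condition equivalent to~(3).

\begin{lem}\label{L:xk}
If $A$ is simple, there are $x_1, x_2, \ldots \in A_+ \setminus \{0\}$
such that, for every $x \in A_+ \setminus \{0\}$, we have
$x_k \precsim x$ for all large~$k$.
\end{lem}

\begin{proof}
Let $(a_i)$ be dense in the set of positive elements of norm one, and put
$b_i = (a_i - \frac12)_+$. Each nonzero $x \in A_+$ satisfies
$b_i \precsim x$ for some~$i$. Given nonzero $a, b \in A_+$, simplicity
provides $c$ with $y = b^{1/2} c a^{1/2} \neq 0$, and $y^* y$ is
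subequivalent to both $a$ and~$b$. So we can choose $x_k \neq 0$
subequivalent to each of $b_1, \ldots, b_k$.
\end{proof}

\begin{ntn}\label{N:F}
Set $A_\infty = \ell^\infty(\N, A)/c_0(\N, A)$ and $F = A_\infty \cap A'$.
An automorphism of~$A$ acts termwise on both algebras, and keeps its
name. Unitaries in $A_\infty$ lift to sequences of unitaries.
Homomorphisms, unital homomorphisms, and order zero maps from a finite
dimensional algebra to~$A_\infty$ lift to sequences of maps of the same
kind \cite{Lo, WZ}. In particular, finite orthogonal families of
projections, or of positive contractions, lift.

When $A$ is simple and infinite dimensional, let $J \subset A_\infty$ be
the set of images of the sequences $(c_k)$ such that, for all $\dt > 0$
and $x \in A_+ \setminus \{0\}$,
\[
(c_k^* c_k - \dt)_+ \precsim x \quad \text{for all large } k.
\]
These are the Cuntz-null sequences of Fu, Li, and Lin. The set $J$ is a
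closed ideal (Proposition~3.5 of~\cite{FLL}), and it is clearly invariant
under $\Aut(A)$.

For $0 < \dt < 1$, define $\chi_\dt(t) = \min(1, \, t/(1-\dt))$
on~$[0,1]$. Then
\begin{equation}\label{E:chi}
|\chi_\dt(t) - t| \leq \dt
\qquad \text{and} \qquad
1 - \chi_\dt(t) = (1-\dt)^{-1} (1 - t - \dt)_+ .
\end{equation}
\end{ntn}

\begin{lem}\label{L:Diag}
Let $S \subset A_\infty$ be separable.
\begin{enumerate}
\item
If $A$ is approximately divisible, there is a unital homomorphism
$M_2 \oplus M_3 \to F \cap S'$.
\item
Let $A$ be simple and infinite dimensional, and let $D$ be a finite
dimensional C*-algebra. Suppose that for all $T$, $\ep$, and
$x \in A_+ \setminus \{0\}$ there is a $(T,\ep)$-central homomorphism
$\ph \colon D \to A$ with $1 - \ph(1) \precsim x$. Then there is a
homomorphism $\ph \colon D \to F \cap S'$ with $1 - \ph(1) \in J$.
The same holds with order zero maps in place of homomorphisms.
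\end{enumerate}
\end{lem}

\begin{proof}
Choose a dense sequence in $S \cup A$, and a representing sequence for
each of its terms. Let $T_k$ consist of the $k$th entries of the first
$k$ of these representing sequences. Apply the hypothesis to $T_k$
and~$1/k$, and in~(2) to the element $x_k$ of Lemma~\ref{L:xk}. The
resulting sequence of maps defines the required map.
\end{proof}

The next lemma is the Baire category argument of~\cite{Ph}, applied to
one class at a time. Fix one of the properties in
Definition~\ref{D:Rok}. For a choice $\omega$ of its parameters, namely
$(T, \ep, n)$ or $(T, \ep, n, x)$, let $W_\omega$ be the set of
automorphisms for which the required towers exist.

\begin{lem}\label{L:Baire}
Suppose that for every $\omega$ and every $\af \in \Aut(A)$ there is a
sequence of unitaries $(u_k)$, representing an element of~$F$, such that
$\Ad(u_k) \circ \af \in W_\omega$ for all large~$k$. Then the
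automorphisms with the given property form a dense $G_\dt$-set in
$\Aut(A)$, and meet every class in a dense $G_\dt$-subset of that class.
\end{lem}

\begin{proof}
Each $W_\omega$ is open, since the automorphism enters the conditions on
a tower only through finitely many strict inequalities. The set
$G = \bigcap_\omega W_\omega$ is unchanged if we only use finite subsets
of a countable dense set, $\ep = 1/m$, and the elements $x_k$ of
Lemma~\ref{L:xk}. So it is a countable intersection of sets~$W_\omega$.

A class $C$ is closed and is invariant under composition with inner
automorphisms. For $\af \in C$ and $(u_k)$ as in the hypothesis,
$\Ad(u_k) \circ \af \to \af$. Thus $W_\omega \cap C$ is dense in~$C$,
and so is $G \cap C$ by Baire's theorem. The classes cover $\Aut(A)$, so
$G$ is dense in $\Aut(A)$.
\end{proof}

\begin{prp}\label{P:Conv}
Let $i \in \{1, 2, 3\}$. If some approximately inner automorphism of~$A$
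satisfies part~($i$) of Definition~\ref{D:Rok}, then $A$ satisfies
part~($i$) of Definition~\ref{D:Div}.
\end{prp}

\begin{proof}
Call the automorphism~$\af$. Take $n = 2$ if $i \neq 3$, and fix any $n$
if $i = 3$. If $i \neq 1$, fix $x \in A_+ \setminus \{0\}$. Let
$T_1 \subset T_2 \subset \cdots$ be finite sets with dense union in~$A$.
For each~$k$ choose, in this order:
\begin{itemize}
\item a unitary $s_k$ such that $\Ad(s_k)$ is within $1/k$ of $\af$
on~$T_k$;
\item a tower (two if $i = 1$) as in Definition~\ref{D:Rok}, for the set
$T_k \cup \{s_k\}$ and the tolerance~$1/k$;
\item a unitary $t_k$ such that $\Ad(t_k)$ is within $1/k$ of $\af$
on~$T_k$ and on the members of these towers.
\end{itemize}
Let $s, t \in A_\infty$ be the resulting unitaries. Then $w = s^* t$ is
in~$F$. Let $e_0, \ldots, e_{m-1} \in F$ come from one of the sequences
of towers. These elements commute with~$s$, so
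$w e_j w^* = s^* \af(e_j) s = e_{j+1}$ for $j \leq m-2$. It follows that
$f \otimes g_{j,l} \mapsto w^j f(e_0) w^{-l}$ defines a homomorphism
$C_0((0,1]) \otimes M_m \to F$. Hence $\ph(g_{j,l}) = w^j e_0 w^{-l}$
defines an order zero map $\ph \colon M_m \to F$ with
$\ph(1) = \sum_j e_j$. It is a homomorphism if the $e_j$ are projections.

If $i = 1$, we obtain a unital homomorphism $M_2 \oplus M_3 \to F$, and
lifting it finishes the proof. Otherwise lift $\ph$ to maps $\ph_k$ of
the same kind. For any $T$ and~$\ep$, these are eventually
$(T,\ep)$-central. The remainder condition gives $\dt_k \to 0$, with
$\dt_k > 0$, such that $(1 - \ph_k(1) - \dt_k)_+ \precsim x$. If $i = 2$,
this says that $1 - \ph_k(1) \precsim x$ for large~$k$, and we compose
$\ph_k$ with the quotient map $M_2 \oplus M_3 \to M_2$. If $i = 3$, we
replace $\ph_k$ by $\chi_{\dt_k}(\ph_k)$ and use~(\ref{E:chi}).
\end{proof}

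\section{Tracially approximately divisible C*-algebras}\label{S:TAD}

In this section $A$ is an infinite dimensional stably finite simple
separable unital C*-algebra.

Let $x \in A_+ \setminus \{0\}$. Call a projection $r \in A_\infty$
\emph{$x$-small} if it lifts to projections $r_k$ with $r_k \precsim x$
for all large~$k$. This does not depend on the lift. Projections in~$J$
are $x$-small for every~$x$. By lifting partial isometries, one gets the
following rule.
\begin{itemize}
\item[$(*)$]
If $y_1, \ldots, y_m \in \overline{xAx}$ are nonzero orthogonal positive
elements, $r_l$ is $y_l$-small for each~$l$, and
$r \precsim r_1 \oplus \cdots \oplus r_m$ over~$A_\infty$, then $r$ is
$x$-small.
\end{itemize}
The next lemma takes the place of a comparison hypothesis on~$A$.

\begin{lem}\label{L:Small}
Let $x \in A_+$ and $a_1, \ldots, a_N \in A$ satisfy
$\sum_{i=1}^N a_i^* x a_i = 1$. Let $r \in F$ be a projection, and
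suppose that $F$ contains $N$ orthogonal projections, each equivalent
to~$r$ in~$F$. Then $r$ is $x$-small.
\end{lem}

\begin{proof}
Choose $v_1, \ldots, v_N \in F$ with $v_i^* v_i = r$ and $v_i^* v_j = 0$
for $i \neq j$. Put $v = \sum_i v_i a_i$. Since the $v_i$ commute
with~$A$, we get $v^* x v = r \sum_i a_i^* x a_i = r$. If $(w_k)$
lifts~$v$, then $\|w_k^* x w_k - r_k\| < 1$ for large~$k$, and this gives
$r_k \precsim x$.
\end{proof}

\begin{lem}\label{L:Mn}
Suppose that $A$ is tracially approximately divisible. For every
$n \in \N$ and every separable $S \subset A_\infty$, there is a
homomorphism $\theta \colon M_n \to F \cap S'$ with
$1 - \theta(1) \in J$.
\end{lem}

\begin{proof}
Let $x \in A_+ \setminus \{0\}$. It is enough to find a homomorphism
$\theta \colon M_n \to F$ such that $1 - \theta(1)$ is $x$-small, since
the lifts of such maps verify the hypothesis of Lemma~\ref{L:Diag}(2).

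Choose nonzero orthogonal positive $y_1, y_2 \in \overline{xAx}$, write
$1 = \sum_{i=1}^N a_i^* y_2 a_i$, and choose $m$ with $2^m \geq nN$.
Applying Lemma~\ref{L:Diag}(2) repeatedly gives homomorphisms
$\ph_1, \ldots, \ph_m \colon M_2 \oplus M_3 \to F$ which have commuting
ranges and are unital modulo~$J$. Their product is a homomorphism $\psi$
from $D = (M_2 \oplus M_3)^{\otimes m}$ to~$F$ with $1 - \psi(1) \in J$.

Choose a homomorphism $\iota \colon M_n \to D$ such that $1 - \iota(1)$
has rank less than~$n$ in each simple summand of~$D$. These summands
have size at least~$nN$, so $\psi(1 - \iota(1))$ is $y_2$-small by
Lemma~\ref{L:Small}. Also $1 - \psi(1)$ is $y_1$-small. By~$(*)$, we can
take $\theta = \psi \circ \iota$.
\end{proof}

Fix $\af \in \Aut(A)$. Call finitely many homomorphisms $\theta_j$
into~$F$ \emph{independent} if the ranges of $\af^k \circ \theta_i$ and
$\af^l \circ \theta_j$ commute whenever $i \neq j$ and $k, l \in \Z$.
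Lemma~\ref{L:Mn} provides independent families: choose the maps one at a
time, and put all translates of the earlier ranges into~$S$.

\begin{lem}\label{L:Equiv}
Suppose that $A$ is tracially approximately divisible, and let
$n \in \N$. There are orthogonal projections
$e_0, \ldots, e_{n-1} \in F$ such that $1 - \sum_j e_j \in J$ and
$\af(e_j) \sim e_{j+1}$ in~$F$ for $0 \leq j \leq n-2$.
\end{lem}

\begin{proof}
Choose independent homomorphisms
$\theta_0, \ldots, \theta_{n-1} \colon M_n \to F$ which are unital
modulo~$J$. Put $p_j = \theta_j(1)$ and $h_j = \theta_j(g_{0,0})$.

We first replace the $h_j$ by orthogonal projections. Extend $\theta_j$
to $\C \oplus M_n$ by
$(\lambda, b) \mapsto \lambda(1 - p_j) + \theta_j(b)$. The product of
these extensions is a unital homomorphism to~$F$ from
\[
(\C \oplus M_n)^{\otimes n}
 = \bigoplus_{I \subset \{0, \ldots, n-1\}} M_n^{\otimes I}.
\]
The projection $h_j$ is the image of $(0, g_{0,0})$, placed in the $j$th
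tensor factor. In the summand indexed by~$I$, this element has rank
$n^{|I|-1}$ if $j \in I$, and rank zero otherwise. The sum of these ranks
over~$j$ is $|I| \, n^{|I|-1} \leq n^{|I|}$, with equality when
$|I| = n$. So there are orthogonal projections $f_j \in F$ with
$f_j \sim h_j$ and $\sum_j f_j \geq p_0 p_1 \cdots p_{n-1}$.
In particular, $1 - \sum_j f_j \in J$.

The homomorphisms $\af^{-j} \circ \theta_j$ also have commuting ranges.
Their product is a homomorphism $M_n^{\otimes n} \to F$ which sends $1$
to
\[
q = \prod_{j=0}^{n-1} \af^{-j}(p_j),
\]
and $1 - q \in J$. The $n$ projections $q \, \af^{-j}(h_j)$ are images of
projections of the same rank, so all are equivalent to $z = q h_0$.
Therefore
\[
\af^j(z) \sim \af^j(q) h_j \leq h_j
\qquad \text{and} \qquad
h_j - \af^j(q) h_j \in J.
\]
Using $h_j \sim f_j$, we get projections $e_j \leq f_j$ with
$e_j \sim \af^j(z)$ and $f_j - e_j \in J$. These have the required
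properties.
\end{proof}

We do not know that $F$ has cancellation of projections, so it is not
clear that a unitary implements the equivalences in Lemma~\ref{L:Equiv}.
The following observation provides one after we give up a small part of
each projection.

\begin{lem}\label{L:Ext}
Let $C$ be a unital C*-algebra, and let $v \in M_m(C)$ be a diagonal
matrix whose diagonal entries are partial isometries, at least one of
them zero. Then there is a unitary $u \in M_m(C)$ with $u v^* v = v$.
\end{lem}

\begin{proof}
We may assume $v = \diag(v_1, \ldots, v_{m-1}, 0)$. Let $u_i$ be the
unitary which acts as
\[
\begin{pmatrix} v_i & 1 - v_i v_i^* \\ 1 - v_i^* v_i & v_i^* \end{pmatrix}
\]
on coordinates $i$ and~$m$, and as the identity on the others. A column
supported in coordinate $i < m$ is fixed by $u_j$ for $j \neq i$. Also
$u_i$ sends the column with entry $v_i^* v_i$ in coordinate~$i$ to the
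column with entry $v_i$ there. So $u = u_1 u_2 \cdots u_{m-1}$ works.
(Take $u = 1$ if $m = 1$.)
\end{proof}

\begin{prp}\label{P:TAD}
Suppose that $A$ is tracially approximately divisible. Let
$\af \in \Aut(A)$, let $n \in \N$, and let $x \in A_+ \setminus \{0\}$.
Then there are a unitary $u \in F$ and orthogonal projections
$f_0, \ldots, f_{n-1} \in F$ such that $u \af(f_{j-1}) u^* = f_j$ for
$1 \leq j \leq n-1$ and $1 - \sum_j f_j$ is $x$-small.
\end{prp}

\begin{proof}
We may assume $n \geq 2$. Choose $2n^2$ nonzero orthogonal positive
elements $y_l \in \overline{xAx}$. Choose $N \geq 2$ such that, for
each~$l$, the identity is a sum of $N$ elements of the form
$a^* y_l a$.

Let $e_0, \ldots, e_{n-1}$ be as in Lemma~\ref{L:Equiv}. For
$1 \leq j \leq n-1$, choose $v_j \in F$ with $v_j^* v_j = \af(e_{j-1})$
and $v_j v_j^* = e_j$. The $v_j$ have orthogonal initial projections and
orthogonal final projections, so the sum of any subfamily is a partial
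isometry. Let $C \subset F$ be a separable unital subalgebra which
contains the $e_j$ and~$v_j$ and satisfies $\af(C) = C$. Choose
independent homomorphisms
$\rho_1, \ldots, \rho_{n-1} \colon M_N \to F \cap C'$ which are unital
modulo~$J$. Define
\[
c_j = \rho_j(1 - g_{0,0}),
\qquad
v = \sum_{j=1}^{n-1} v_j c_j,
\qquad
d = \prod_{i=1}^{n-1} \af^{-i}(c_i).
\]

We claim that there is a unitary $u \in F$ with $u v^* v = v$. As in the
proof of Lemma~\ref{L:Equiv}, the inclusion of~$C$ and the maps $\rho_j$
give a unital homomorphism to~$F$ from
\[
C \otimes (\C \oplus M_N)^{\otimes (n-1)}
 = \bigoplus_{I \subset \{1, \ldots, n-1\}} C \otimes M_N^{\otimes I}.
\]
The formula for $v$ defines an element of this algebra which maps
to~$v$. Its component in the summand indexed by~$I$ is a diagonal matrix
over~$C$. The diagonal entry at $\mu \in \{0, \ldots, N-1\}^I$ is the sum
of those $v_j$ for which $j \in I$ and $\mu_j \neq 0$. This is a partial
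isometry, and it is zero when $\mu = 0$. Applying Lemma~\ref{L:Ext} in
each summand proves the claim.

By independence, $d$ is a projection. Its translates commute with~$C$,
and $\af^j(d) \leq c_j$ for $1 \leq j \leq n-1$. Define orthogonal
projections by
\[
f_j = e_j \, \af^j(d) \qquad (0 \leq j \leq n-1).
\]
For $1 \leq j \leq n-1$ we have
\[
\af(f_{j-1}) = \af(e_{j-1}) \, \af^j(d)
 \leq \af(e_{j-1}) \, c_j \leq v^* v.
\]
Hence $u \af(f_{j-1}) = v \af(f_{j-1}) = v_j \af^j(d)$, and
\[
u \af(f_{j-1}) u^* = v_j \af^j(d) v_j^* = f_j.
\]

It remains to consider the remainder. We have
\[
1 - \sum_{j=0}^{n-1} f_j
 = \Big(1 - \sum_{j=0}^{n-1} e_j\Big)
   + \sum_{j=0}^{n-1} e_j \big(1 - \af^j(d)\big).
\]
Since $\af^j(d)$ is the product of the commuting projections
$\af^{j-i}(c_i)$,
\[
1 - \af^j(d) \precsim \bigoplus_{i=1}^{n-1}
 \Big( \af^{j-i}\big(1 - \rho_i(1)\big)
       \oplus \af^{j-i}\big(\rho_i(g_{0,0})\big) \Big).
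\]
So $1 - \sum_j f_j$ is subequivalent to a direct sum of
$1 + 2n(n-1) \leq 2n^2$ projections. Each of these either lies in~$J$ or
is the image of $g_{0,0}$ under a homomorphism $M_N \to F$. By
Lemma~\ref{L:Small} and the choice of~$N$, each is $y_l$-small for
every~$l$. Now apply~$(*)$.
\end{proof}

\begin{thm}\label{T:TAD}
Let $A$ be an infinite dimensional stably finite simple separable unital
C*-algebra. The following are equivalent.
\begin{enumerate}
\item $A$ is tracially approximately divisible.
\item The tracial Rokhlin property is generic in every class.
\item Some approximately inner automorphism of~$A$ has the tracial
Rokhlin property.
\end{enumerate}
When they hold, the automorphisms with the tracial Rokhlin property form
a dense $G_\dt$-set in $\Aut(A)$.
\end{thm}

\begin{proof}
Assume~(1), and let $\af$ and $(T, \ep, n, x)$ be given. Lift the unitary
and the projections of Proposition~\ref{P:TAD} to unitaries $u_k$ and
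orthogonal projections $f_{0,k}, \ldots, f_{n-1,k}$. For large~$k$, these
projections form a $(T,\ep)$-tower for $\Ad(u_k) \circ \af$, and
$1 - \sum_j f_{j,k} \precsim x$. Lemma~\ref{L:Baire} gives (2) and the
last statement. Clearly (2) implies~(3), and (3) implies~(1) by
Proposition~\ref{P:Conv}.
\end{proof}

\begin{cor}\label{C:TAF}
Let $A$ be an infinite dimensional simple separable unital C*-algebra
with tracial rank zero. Then the tracial Rokhlin property is generic in
$\Aut(A)$ and in every class.
\end{cor}

\begin{proof}
Such an algebra has stable rank one (Theorem~3.4 of~\cite{Ln1}), so is
stably finite. It is tracially approximately divisible by
Proposition~4.16 of~\cite{Ph}.
\end{proof}

\section{Approximately divisible C*-algebras}\label{S:AD}

For the Rokhlin property no remainder is allowed. We find the towers by
solving an equation in the Murray-von Neumann semigroup $V(F)$ of
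projections in matrices over~$F$. We write $a \leq b$ if $b = a + c$ for
some $c \in V(F)$, and $\one$ for the class of the identity. An element
$a$ is an \emph{order unit} if every element is dominated by a multiple
of~$a$.

Until Theorem~\ref{T:AD}, the algebra $A$ is separable, unital, and
approximately divisible.

\begin{lem}\label{L:Coprime}
Let $k, l \in \N$ be relatively prime, and let $S \subset A_\infty$ be
separable. There is a unital homomorphism
$M_k \oplus M_l \to F \cap S'$.
\end{lem}

\begin{proof}
Repeated use of Lemma~\ref{L:Diag}(1) gives a unital homomorphism
$(M_2 \oplus M_3)^{\otimes m} \to F \cap S'$ for any~$m$. If
$2^m \geq kl$, the size of each simple summand of the domain is a
nonnegative integer combination of $k$ and~$l$.
\end{proof}

The next lemma adapts to~$F$ the comparison and cancellation arguments
of~\cite{BKR}.

\begin{lem}\label{L:V}
Let $a, b, c \in V(F)$, and let $k \in \N$.
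\begin{enumerate}
\item If $ka = kb$ and $(k+1)a = (k+1)b$, then $a = b$.
\item If $(k+1)a \leq kb$, then $a \leq b$.
\item If $a$ and $b$ are order units and $a + c = b + c$, then $a = b$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and~(2), choose a separable unital subalgebra $C \subset F$ such
that $a$ and $b$ come from elements $a_0, b_0 \in V(C)$ which already
satisfy the hypothesis. Choose a unital homomorphism
$\theta \colon M_k \oplus M_{k+1} \to F \cap C'$. Multiplying projections
over~$C$ by $\theta(g_{0,0}, 0)$ and by $\theta(0, g_{0,0})$ gives
additive maps $s, t \colon V(C) \to V(F)$, and $ks + (k+1)t$ is the map
induced by the inclusion. Thus
\[
a = s(k a_0) + t((k+1) a_0)
\qquad \text{and} \qquad
b = s(k b_0) + t((k+1) b_0).
\]
This proves~(1). It also proves~(2), since in that case
$k a_0 \leq k b_0$ and $(k+1) a_0 \leq (k+1) b_0$.

For~(3), choose $l$ with $c \leq la$ and $c \leq lb$. Then
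$a + la = b + la$ and $a + lb = b + lb$. By induction,
$(l+m)a = la + mb$ and $(l+m)b = ma + lb$ for all~$m$. Taking $m = l$
gives $2la = la + lb = 2lb$. Taking $m = l+1$ gives
$(2l+1)a = la + lb + b = (2l+1)b$. Now use~(1).
\end{proof}

\begin{prp}\label{P:AD}
Let $\af \in \Aut(A)$ and let $n \in \N$. There are a unitary $u \in F$
and projections $e_0, \ldots, e_{n-1}, f_0, \ldots, f_n \in F$ with
sum~$1$ such that
\[
u \af(e_j) u^* = e_{j+1} \quad (0 \leq j \leq n-2),
\qquad
u \af(f_j) u^* = f_{j+1} \quad (0 \leq j \leq n-1).
\]
\end{prp}

\begin{proof}
The automorphism $\af$ acts on $V(F)$ and fixes~$\one$. Define commuting
additive maps on $V(F)$ by $\Sigma_m = \id + \af + \cdots + \af^{m-1}$.

Apply Lemma~\ref{L:Coprime} to $M_{2n+1} \oplus M_{3n+1}$, and let $z$ be
the class of the image of a projection with ranks $(2, 3)$. Comparing
ranks gives
\[
(3n+1) z \leq 3 \cdot \one
\qquad \text{and} \qquad
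2 \cdot \one \leq (2n+1) z.
\]
In the same way, a projection with ranks $(1,1)$ in
$M_{6n+2} \oplus M_{6n+3}$ gives $d \in V(F)$ with
$(6n+2) d \leq \one \leq (6n+3) d$. In particular, $d$ is an order unit.
The inequalities for~$z$ hold for all its translates, so
\[
(6n+2)(\Sigma_n z + d) \leq (6n+1) \one
\qquad \text{and} \qquad
(2n+2) \one \leq (2n+1) \Sigma_{n+1} z.
\]
By Lemma~\ref{L:V}(2), there are $x, y \in V(F)$ such that
\[
\Sigma_n z + y = \one, \qquad d \leq y, \qquad
\one + x = \Sigma_{n+1} z.
\]
Apply $\Sigma_n$ to the last equation and $\Sigma_{n+1}$ to the first.
This gives
\[
n \one + \Sigma_n x + \Sigma_{n+1} y
 = \Sigma_{n+1} \Sigma_n z + \Sigma_{n+1} y = (n+1) \one.
\]
Since $y$ is an order unit, Lemma~\ref{L:V}(3) yields
\begin{equation}\label{E:Part}
\Sigma_n x + \Sigma_{n+1} y = \one.
\end{equation}
So there are projections $e_0, \ldots, e_{n-1}, f_0, \ldots, f_n \in F$
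with sum~$1$, with $[e_j] = \af^j(x)$, and with $[f_j] = \af^j(y)$.

Put $c = \sum_{j=1}^{n-1} \af^j(x) + \sum_{j=1}^{n} \af^j(y)$.
Equation~(\ref{E:Part}) and its image under~$\af$ say that
\[
x + y + c = \one = \af^n(x) + \af^{n+1}(y) + c.
\]
By Lemma~\ref{L:V}(3) again, $\af(e_{n-1} + f_n) \sim e_0 + f_0$. Choose
partial isometries in~$F$ implementing this equivalence and the
equivalences $\af(e_j) \sim e_{j+1}$ and $\af(f_j) \sim f_{j+1}$. Their
initial projections add up to~$1$, as do their final projections. Their
sum is the required unitary.
\end{proof}

\begin{thm}\label{T:AD}
Let $A$ be a separable unital C*-algebra. The following are equivalent.
\begin{enumerate}
\item $A$ is approximately divisible.
\item The Rokhlin property is generic in every class.
\item Some approximately inner automorphism of~$A$ has the Rokhlin
property.
\end{enumerate}
When they hold, the automorphisms with the Rokhlin property form a dense
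$G_\dt$-set in $\Aut(A)$.
\end{thm}

\begin{proof}
If (1) holds, lifting the unitary and the partition of the identity in
Proposition~\ref{P:AD} verifies the hypothesis of Lemma~\ref{L:Baire}.
This gives (2) and the last statement. Clearly (2) implies~(3), and (3)
implies~(1) by Proposition~\ref{P:Conv}.
\end{proof}

\begin{cor}\label{C:Nuc}
Let $A$ be an infinite dimensional simple separable unital nuclear
C*-algebra with tracial rank zero. Then the Rokhlin property is generic
in $\Aut(A)$ and in every class.
\end{cor}

\begin{proof}
Every such algebra is approximately divisible, by Theorem~5.4
of~\cite{MS}.
\end{proof}

\begin{rmk}
Theorem~\ref{T:AD} becomes false if one also requires that $\af$ send the
top of each tower close to the base of the same tower, as in
Definition~5.4 of~\cite{Ph}. Define $\rho \colon \Z^3 \to \mathbb{R}$ by
$\rho(a,b,c) = a + b\sqrt{2}$. Let $A$ be the simple unital AF algebra
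with $K_0(A) = \Z^3$, positive cone $\{\rho > 0\} \cup \{0\}$, and
$[1] = (1,0,0)$. The automorphisms of~$A$ which induce
$(a,b,c) \mapsto (a, b, b+c)$ form a nonempty open set. Every periodic
point of this map has $b = 0$, so the only projections in~$A$ with
periodic classes are $0$ and~$1$. Thus none of these automorphisms has
the stronger property, although by Corollary~\ref{C:Nuc} a generic one
has the Rokhlin property. In particular, the two definitions compared in
Section~5 of~\cite{Ph} differ for simple algebras.
\end{rmk}

\section{Tracially $Z$-absorbing C*-algebras}\label{S:TZA}

When the towers need not consist of projections, we can work modulo~$J$
and correct the errors afterwards with an approximate identity.

\begin{prp}\label{P:TZA}
Let $A$ be an infinite dimensional stably finite simple separable unital
C*-algebra which is tracially $Z$-absorbing. Let $\af \in \Aut(A)$, let
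$n \in \N$, and let $\ep > 0$. There are a unitary $u \in F$ and
orthogonal positive contractions $c_0, \ldots, c_{n-1} \in F$ such that
$1 - \sum_j c_j \in J$ and $\|u \af(c_j) u^* - c_{j+1}\| < \ep$ for
$0 \leq j \leq n-2$.
\end{prp}

\begin{proof}
Put $J_0 = J \cap F$. By Lemma~\ref{L:Diag}(2), there are order zero maps
$\ph, \theta \colon M_n \to F$, unital modulo~$J_0$, such that the range
of $\theta$ commutes with the ranges of $\ph$ and $\af \circ \ph$. Unital
order zero maps are homomorphisms, so all three maps induce unital
homomorphisms to $F/J_0$.

Two commuting unital copies of $M_n$ are exchanged by the flip, which is
implemented by a selfadjoint unitary. So in $F/J_0$ we can conjugate
$\af \circ \ph$ to~$\theta$, then $\theta$ to~$\ph$, and then permute the
diagonal matrix units of~$\ph$ cyclically. The three unitaries used have
finite spectrum, so they lift to unitaries in~$F$. We obtain a unitary
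$u \in F$ such that, with $\bt = \Ad(u) \circ \af \in \Aut(F)$ and
$b_j = \ph(g_{j,j})$,
\[
\bt(b_j) - b_{j+1} \in J_0 \qquad (0 \leq j \leq n-2).
\]

Choose $m \in \N$ with $m > 2/\ep$. Take an approximate identity
for~$J_0$ which is quasicentral in~$F$, and average it over
$\id, \bt, \ldots, \bt^{m-1}$. This gives a quasicentral approximate
identity $(h_\lambda)$ with $\|\bt(h_\lambda) - h_\lambda\| \leq 2/m$.
The elements $c_{j,\lambda} = b_j^{1/2} (1 - h_\lambda) b_j^{1/2}$ are
orthogonal positive contractions, and their sum is $1$ modulo~$J_0$.
Moreover,
\[
\|c_{j,\lambda} - (1 - h_\lambda) b_j\| \to 0
\qquad \text{and} \qquad
\|(1 - h_\lambda)(\bt(b_j) - b_{j+1})\| \to 0.
\]
Hence
$\limsup_\lambda \|\bt(c_{j,\lambda}) - c_{j+1,\lambda}\| \leq 2/m < \ep$.
Take $c_j = c_{j,\lambda}$ for large~$\lambda$.
\end{proof}

\begin{thm}\label{T:TZA}
Let $A$ be an infinite dimensional stably finite simple separable unital
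C*-algebra. The following are equivalent.
\begin{enumerate}
\item $A$ is tracially $Z$-absorbing.
\item The generalized tracial Rokhlin property is generic in every class.
\item Some approximately inner automorphism of~$A$ has the generalized
tracial Rokhlin property.
\end{enumerate}
When they hold, the automorphisms with this property form a dense
$G_\dt$-set in $\Aut(A)$.
\end{thm}

\begin{proof}
As before, it is enough to show that (1) implies the hypothesis of
Lemma~\ref{L:Baire}. Let $\af$ and $(T, \ep, n, x)$ be given, with
$\ep < 1$. Apply Proposition~\ref{P:TZA} with tolerance~$\ep/2$. Lift
$u$ to unitaries~$u_k$ and the $c_j$ to orthogonal positive
contractions~$c_{j,k}$. Put $\dt = \ep/4$ and
$e_{j,k} = \chi_\dt(c_{j,k})$. By~(\ref{E:chi}), and since
$\chi_\dt(c_j) \in F$, these form a $(T,\ep)$-tower for
$\Ad(u_k) \circ \af$ when $k$ is large. Also
$(1 - \sum_j c_j)^{1/2} \in J$, so for large~$k$
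\[
1 - \sum_j e_{j,k}
 = (1-\dt)^{-1} \Big(1 - \sum_j c_{j,k} - \dt\Big)_+ \precsim x.
\qedhere
\]
\end{proof}

\section{An algebra for which the Rokhlin property is not
generic}\label{S:Ex}

We show that nuclearity in Corollary~\ref{C:Nuc} cannot be replaced by
$Z$-stability.

Let $\Gamma = \mathrm{SL}_3(\Z)$. Every conjugacy class in~$\Gamma$ other
than $\{1\}$ is infinite, and $\Gamma$ has property~(T)~\cite{BHV}. We use
property~(T) through the Kazhdan projection~\cite{Va}. This is a
projection in the full group C*-algebra $C^*(\Gamma)$ whose image in any
unitary representation is the projection onto the invariant vectors.

\begin{ntn}\label{N:Ex}
For $n \in \N$, let $\Gamma_n$ be the kernel of reduction mod~$2^n$. Let
$\sm_n$ be the representation of $\Gamma$ on $\ell^2(\Gamma/\Gamma_n)$,
and let $d_n$ be its dimension. Let $D$ be the C*-algebra generated by
the range of $\bigoplus_n \sm_n$, and regard $\Gamma$ as a subset of~$D$.
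Since $\sm_n$ is contained in $\sm_{n+1}$, the norms $\|\sm_n(a)\|$
increase to $\|a\|$ for $a \in D$. The normalized traces of the $\sm_n$
converge to a tracial state $\tau$ on~$D$ with $\tau(g) = 0$ for
$g \neq 1$. So the left regular representation $\lambda$ of~$\Gamma$
extends to~$D$.

Put $k_0 = 1$, $k_n = k_{n-1}(1 + d_n)$, and $A_n = M_{k_n}(D)$.
Following~\cite{Da}, embed $A_{n-1}$ in $A_n$ by
\[
a \mapsto \diag(a, \sm_n(a)).
\]
Here $\sm_n$ is applied entrywise, and the result is regarded as a matrix
with entries in $\C 1_D$. Let $A$ be the direct limit, and set
$B = A \otimes Z$. We identify $A$ with $A \otimes 1$. Let $U_g \in A$ be
the image of $g \in \Gamma \subset A_0$. In $A_n$ we have
\begin{equation}\label{E:U}
U_g = \diag(g, \kappa_n(g)),
\end{equation}
where $\kappa_n$ is a representation by scalar matrices which is trivial
on~$\Gamma_n$.
\end{ntn}

\begin{lem}\label{L:BTAF}
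The algebra $B$ is simple, separable, unital, and $Z$-stable, and has
tracial rank zero.
\end{lem}

\begin{proof}
A nonzero ideal in~$A$ contains a nonzero element $a$ of some~$A_n$. For
large~$m$ we have $\sm_m(a) \neq 0$, so the image of $a$ in $A_m$ has a
nonzero scalar entry. The ideal therefore contains~$1$. Thus $A$ and $B$
are simple. The algebra $B$ is $Z$-stable since
$Z \otimes Z \cong Z$~\cite{JS}.

Let $T \subset B$ be finite, let $\ep > 0$, and let
$x \in B_+ \setminus \{0\}$. For tracial rank zero, it suffices to find a
projection $p \precsim x$ which commutes with~$T$ to within~$\ep$, and a
finite dimensional subalgebra with identity $1 - p$ which contains
$(1-p) T (1-p)$ to within~$\ep$. We may assume $T \subset A_n \otimes Z$.
Write $1 = \sum_{i=1}^N b_i^* x b_i$, choose $m > n$ with $d_m \geq N$,
and put $p = \diag(1_{k_{m-1}}, 0) \in A_m$. Then $p$ commutes with~$T$.

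In the Cuntz semigroup of~$B$ we have
$(N+1) \langle p \rangle \leq \langle 1 \rangle \leq N \langle x \rangle$.
The Cuntz semigroup of a $Z$-stable algebra is almost unperforated
(Theorem~4.5 of~\cite{Ro}), so $p \precsim x$.

The scalar matrices in the algebras $A_l$ generate an infinite
dimensional UHF subalgebra $Q \subset A$ containing~$p$, and
$(1-p) T \subset (1-p) Q (1-p) \otimes Z$. Infinite dimensional UHF
algebras absorb~$Z$~\cite{JS}, so the last algebra is UHF. It therefore
has the required finite dimensional subalgebra.
\end{proof}

\begin{ntn}\label{N:P}
Let $A_n$ act on $\ell^2(\Gamma)^{k_n}$ by applying $\lambda$ entrywise.
Each connecting map only adds a diagonal block, so these representations
combine to give a unital representation of~$A$ on
$H = \ell^2(\Gamma) \otimes \ell^2(\N)$. Represent $Z$ unitally on a
Hilbert space~$H_Z$, and regard $B$ as acting on $H \otimes H_Z$. Let
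$g \mapsto R_g$ be the right regular representation on the tensor factor
$\ell^2(\Gamma)$. It commutes with~$B$.

For $\bt \in \Aut(B)$, let $P_\bt$ be the projection onto the invariant
vectors of the unitary representation $g \mapsto \bt(U_g) R_g$. The
Kazhdan projection is a norm limit of elements of the group ring.
Consequently $P_\bt \in C^*(B, R_\Gamma)$, and $\bt \mapsto P_\bt$ is
norm continuous. In particular, every central sequence in~$B$
asymptotically commutes in norm with~$P_\bt$.

Let $\xi \in H$ be the basis vector indexed by $(1,1) \in \Gamma \times \N$.
Compression to $\xi \otimes H_Z$ is a unital completely positive map
$E \colon B \to Z$, and
\[
E(a \otimes z) = \tau(a_{1,1}) z \qquad (a \in A_n, \ z \in Z),
\]
where $a_{1,1}$ is the top left entry of~$a$.
\end{ntn}

\begin{lem}\label{L:01}
The range of $P_{\id}$ is $\xi \otimes H_Z$. If $(q_k)$ is a central
sequence of projections in~$B$, then the distance from $E(q_k)$ to
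$\{0, 1\}$ tends to zero.
\end{lem}

\begin{proof}
By~(\ref{E:U}), the representation $g \mapsto U_g R_g$ on~$H$ is the
direct sum of the conjugation representation on $\ell^2(\Gamma)$ and
tensor products of the right regular representation with finite
dimensional representations. Since nontrivial conjugacy classes are
infinite, the only invariant vectors in the first summand are the
multiples of~$\xi$. An invariant vector in any other summand is a square
summable vector valued function on~$\Gamma$ with constant norm, so is
zero. This proves the first statement.

Since $\|[q_k, P_{\id}]\| \to 0$, we get $\|E(q_k)^2 - E(q_k)\| \to 0$.
The second statement follows, because the only projections in $Z$ are
$0$ and~$1$.
\end{proof}

\begin{lem}\label{L:State}
Let $\bt \in \Aut(B)$, and let $\eta$ be a unit vector in the range
of~$P_\bt$. Then the state $\psi(b) = \langle \bt(b) \eta, \eta \rangle$
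satisfies $\psi(b) = \psi(1 \otimes E(b))$ for all $b \in B$.
\end{lem}

\begin{proof}
We have $\bt(U_g) \eta = R_g^* \eta$ for all $g \in \Gamma$. So for
$b \in B$,
\[
\psi(b U_g) = \langle \bt(b) \eta, R_g \eta \rangle = \psi(U_g b).
\]
The middle expression vanishes at infinity as a function of~$g$, since
$R$ is a multiple of the regular representation. If $c \in B$ commutes
with every~$U_g$, the equality of the outer expressions shows that
$g \mapsto \psi(c U_g)$ is constant on conjugacy classes. It therefore
vanishes for $g \neq 1$. That is, for such~$c$,
\begin{equation}\label{E:cU}
\psi(c U_g) = \psi(c) \tau(g) \qquad (g \in \Gamma).
\end{equation}

Fix $n \in \N$, and let $r = \diag(1, 0, \ldots, 0) \in A_n$.
By~(\ref{E:U}), $r$ commutes with every~$U_g$, and $(1-r) U_g = 1 - r$
for $g \in \Gamma_n$. Taking $c = 1 - r$ and
$g \in \Gamma_n \setminus \{1\}$ in~(\ref{E:cU}) gives $\psi(1-r) = 0$.
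Hence $\psi(b) = \psi(rbr)$ for all $b \in B$.

Now let $z \in Z$, and let $a \in A_n$ have $a_{1,1} = g \in \Gamma$.
Then $r (a \otimes z) r = (r \otimes z) U_g$. By~(\ref{E:cU}),
\[
\psi(a \otimes z) = \tau(g) \psi(r \otimes z)
 = \tau(g) \psi(1 \otimes z) = \psi(1 \otimes E(a \otimes z)).
\]
As $n$ varies, these elements $a \otimes z$ span a dense subspace of~$B$.
\end{proof}

\begin{lem}\label{L:Rigid}
Let $\bt \in \Aut(B)$ satisfy $\|P_\bt - P_{\id}\| < 1$. Let $(q_k)$ be a
central sequence of projections in~$B$, and let $t \in \{0,1\}$. If
$E(\bt(q_k)) \to t$, then $E(q_k) \to t$.
\end{lem}

\begin{proof}
Replacing $q_k$ by $1 - q_k$ if necessary, we may assume $t = 1$. Then
\[
\|(1 - \bt(q_k)) P_{\id}\|^2 = \|1 - E(\bt(q_k))\| \to 0.
\]
So the operators $y_k = (1 - \bt(q_k)) P_\bt$ satisfy
$\limsup_k \|y_k\| \leq \|P_\bt - P_{\id}\| < 1$. The sequence
$(\bt(q_k))$ is central, so it asymptotically commutes with~$P_\bt$, and
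$\|y_k^2 - y_k\| \to 0$. These two facts force $\|y_k\| \to 0$.

The hypothesis implies $P_\bt \neq 0$. Choose a unit vector $\eta$ in its
range, and let $\psi$ be as in Lemma~\ref{L:State}. Then
$\psi(1 \otimes E(q_k)) = \langle \bt(q_k) \eta, \eta \rangle \to 1$.
By Lemma~\ref{L:01}, $E(q_k) \to 1$.
\end{proof}

\begin{thm}\label{T:Ex}
There is a $Z$-stable simple separable unital C*-algebra $B$ with tracial
rank zero such that some neighborhood of $\id_B$ in $\Aut(B)$ contains no
automorphism with the Rokhlin property. This algebra is not
approximately divisible, and none of its approximately inner
automorphisms has the Rokhlin property.
\end{thm}

\begin{proof}
Take $B$ as in Notation~\ref{N:Ex}; Lemma~\ref{L:BTAF} gives its stated
properties. The set of $\bt$ with $\|P_\bt - P_{\id}\| < 1$ is an open
neighborhood of~$\id_B$. Suppose that such a $\bt$ has the Rokhlin
property. Using towers of heights $2$ and~$3$, we get five central
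sequences of projections with
\begin{equation}\label{E:Five}
e_{0,k} + e_{1,k} + f_{0,k} + f_{1,k} + f_{2,k} = 1,
\end{equation}
such that $\|\bt(e_{0,k}) - e_{1,k}\| \to 0$ and
$\|\bt(f_{j,k}) - f_{j+1,k}\| \to 0$ for $j = 0, 1$. By
Lemma~\ref{L:01}, after passing to a subsequence the image of each of
them under~$E$ converges to $0$ or~$1$. By Lemma~\ref{L:Rigid},
consecutive members of a tower give the same limit. Applying $E$
to~(\ref{E:Five}) now yields $2s + 3t = 1$ with $s, t \in \{0, 1\}$,
which is impossible. The remaining assertions follow from
Theorem~\ref{T:AD}.
\end{proof}

\begin{rmk}
By Corollary~\ref{C:TAF}, a generic automorphism in this neighborhood has
the tracial Rokhlin property but not the Rokhlin property. Also, every
$\gamma \in \Aut(Z)$ is approximately inner~\cite{JS}, so
$\id_A \otimes \gamma$ never has the Rokhlin property. Thus tensoring
with the shift on~$Z$, as in~\cite{Ph}, does not in general yield the
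Rokhlin property on algebras with tracial rank zero. We do not know
whether $B$ has any automorphism with the Rokhlin property.
\end{rmk}

\end{document}
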